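\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vol}{vol}

\title{Equidistribution of o-minimal sequences in several variables}
\author{Claude}
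\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $g$ be a map of polynomial growth from $\R^d$ to a nilpotent Lie group, definable in an o-minimal structure. We give a necessary and sufficient condition for the values of $g$ at integer points to be equidistributed in a nilmanifold. This is a version in several variables of Boshernitzan's theorem (1994), and it extends Leibman's criterion (2005) from polynomial to definable maps. If the structure is polynomially bounded, we show that a limiting distribution always exists and we compute it. We apply these results to rational functions, to eigenvalues of integer matrices and to ergodic averages.
\end{abstract}

\section{Introduction}

Weyl \cite{W16} proved that a real polynomial is uniformly distributed modulo one unless it differs from a rational polynomial by a constant. For regularly growing functions of one variable, the corresponding result is the following.

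\begin{theorem}[Boshernitzan, {\cite[Thm.\,1.3]{B94}}]\label{th:bosh}
Let $f$ belong to a Hardy field and have polynomial growth. Then $(f(n))_{n\in\N}$ is uniformly distributed modulo one if and only if $|f(x)-p(x)|/\log x\to\infty$ for every $p\in\Q[x]$.
\end{theorem}

Both theorems have analogues on nilmanifolds. Leibman \cite{L05a,L05b} showed that a polynomial map from $\Z^d$ to a connected nilpotent Lie group $G$ is equidistributed in $G/\Gamma$ as soon as it is equidistributed in the torus $G/[G,G]\Gamma$. Green and Tao \cite{GT12} made this quantitative. Sequences built from Hardy field functions were treated by Frantzikinakis \cite{F09}, Richter \cite{R23} and Tsinas \cite{T24}, each under additional conditions on the growth rates. See \cite{Re26} for a recent weighted form of Theorem \ref{th:bosh}.

The polynomial results hold in any number of variables, whereas Hardy fields consist of functions of one variable. In several variables their role is naturally played by o-minimal structures, which cover semialgebraic and logarithmico-exponential functions, among many others. This leads to the following problem.

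\begin{question}\label{q:main}
Which definable functions of several variables are equidistributed at integer points, modulo one or in a nilmanifold? How are the remaining ones distributed?
\end{question}

For $d\ge2$ we know of no earlier answer beyond polynomial maps, even for semialgebraic functions modulo one. The o-minimal results that we know of concern continuous parameters. Peterzil and Starchenko \cite{PS21} describe closures of definable sets in nilmanifolds, and prove equidistribution for curves definable in polynomially bounded structures. Bersudsky and Xing \cite{BX24} treat such curves in other homogeneous spaces.

To state our answer, fix an o-minimal expansion of the real field, a connected and simply connected nilpotent Lie group $G$, and a lattice $\Gamma\subset G$. Let $X=G/\Gamma$, with invariant probability measure $m_X$. We identify $G$ with its Lie algebra through the exponential map, so that the group law is polynomial, and we write $|g|$ for the norm of $\log g$. A \emph{box} is a product of non-empty bounded open intervals. A \emph{cone} is a subset of $\R^d\setminus\{0\}$ that is invariant under positive dilations. We write $\E_{n\in\Omega}$ for the average over $\Omega\cap\Z^d$, and $\osc_\Omega f=\sup_\Omega f-\inf_\Omega f\in[0,\infty]$.

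\begin{definition}\label{def:main}
Let $W\subset\R^d$ be an open definable cone. A map $g\colon W\to G$ has \emph{polynomial growth} if there is $C>0$ such that, for almost every $t\in W$, we have $|g(Nt)|\le N^C$ for all large $N$. We say that $g(n)\Gamma$ is \emph{equidistributed on $W$} if
\[ \lim_{N\to\infty}\E_{n\in NQ}F(g(n)\Gamma)=\int_X F\,dm_X \]
for every box $Q\subset W$ and every $F\in C(X)$.
\end{definition}

For $W=(0,\infty)$ this is the usual notion. For $W=(0,\infty)^d$ it implies equidistribution along the cubes $[1,N]^d$.

\begin{maintheorem}\label{th:A}
Let $W\subset\R^d$ be an open definable cone and let $g\colon W\to G$ be definable and of polynomial growth. The following are equivalent.
\begin{enumerate}
\item The sequence $g(n)\Gamma$ is equidistributed on $W$.
\item Its image in the torus $G/[G,G]\Gamma$ is equidistributed on $W$.
\item For every non-zero continuous homomorphism $\eta\colon G\to\R$ with $\eta(\Gamma)\subset\Q$, every $p\in\Q[x_1,\dots,x_d]$ and every box $Q\subset W$,
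\[ \lim_{N\to\infty}\osc_{NQ}(\eta\circ g-p)=\infty. \]
\end{enumerate}
Moreover, if these conditions hold, then equidistribution persists when $n$ is restricted to any residue class $a+q\Z^d$.
\end{maintheorem}

In particular, a definable function $f$ of polynomial growth is equidistributed modulo one exactly when $\osc_{NQ}(f-p)\to\infty$ for all $p$ and $Q$. For $d=1$ this says that $x|(f-p)'(x)|\to\infty$, which is Boshernitzan's condition by l'H\^opital's rule. For $d\ge2$ the logarithmic threshold disappears, since oscillation across rays counts as much as growth along them. The theorem applies to all products $a_1^{f_1(n)}\cdots a_k^{f_k(n)}$ with $a_j\in G$ and $f_j$ definable of polynomial growth, whatever the relations between their growth rates.

For polynomially bounded structures, such as the semialgebraic and the globally subanalytic sets, we also answer the second half of Question \ref{q:main}. Rational subgroups and rational polynomial maps are defined in Section \ref{sec:nil}.

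\begin{maintheorem}\label{th:B}
Assume that the structure is polynomially bounded, and let $g\colon\R^d\to G$ be definable. There are finitely many disjoint open definable cones $W_j$, covering $\R^d$ up to a null set, on each of which $g=\sigma_jh_j\gamma_j$, where:
\begin{enumerate}
\item $\sigma_j$ is definable, and $\sigma_\infty(t)=\lim_{N\to\infty}\sigma_j(Nt)$ exists in $G$ for all $t\in W_j$;
\item $h_j$ is a definable map to a rational subgroup $H_j$, and it is equidistributed on $W_j$ in $H_j/(H_j\cap\Gamma)$;
\item $\gamma_j$ is a rational polynomial map.
\end{enumerate}
Moreover, for every bounded Jordan measurable $\Omega\subset\R^d$ of positive volume and every $F\in C(X)$,
\begin{equation}\label{eq:limit}
\lim_{N\to\infty}\E_{n\in N\Omega}F(g(n)\Gamma)=\frac1{\vol\Omega}\sum_j\int_{\Omega\cap W_j}\int_XF(\sigma_\infty(t)y)\,d\mu_j(y)\,dt .
\end{equation}
Here $\mu_j$ is the average, over a period of $a\mapsto\gamma_j(a)\Gamma$, of the $H_j$-invariant probability measures on the closed orbits $H_j\gamma_j(a)\Gamma/\Gamma$.
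\end{maintheorem}

We also obtain a version that is uniform in definable families (Corollary \ref{cor:uniform}). Our proofs use compactness and give no rates of convergence. For $d=1$ they apply to definable functions, and not to arbitrary Hardy fields.

The usual approach to a Hardy sequence is to replace it by its Taylor polynomial on short intervals, as in \cite{F09,T24}. Two difficulties arise in our setting. First, different components of $g$ may oscillate on very different scales, which also depend on the position and on the direction. Second, an obstruction found on one short box has to be compared with those found on the others.

We avoid choosing a scale. Instead, we view the Taylor polynomial of $g$ at a \emph{real} point $x$ as an element of a larger nilpotent group. This element depends definably on $x$, and its class modulo a lattice determines $g(\lfloor x\rfloor)\Gamma$ up to a negligible error. The sum thus becomes an integral, which we handle by integration by parts. The larger group is a variant of the one with which Furstenberg \cite{Fu81} and Leibman \cite{L05a,L05b} turn polynomial sequences into linear ones. Our treatment of the integral follows a familiar scheme in homogeneous dynamics: a large derivative makes the limit measure invariant under a flow, as in \cite{S94,PS21,BX24}, and the Mautner phenomenon \cite{Mo80} then gives invariance under a central subgroup.

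\medskip\noindent
\textbf{Structure of the paper.} Section \ref{sec:prelim} fixes notation and recalls background, and Section \ref{sec:regularity} contains three lemmas on definable families. We study integrals in Section \ref{sec:continuous} and sums in Section \ref{sec:discrete}. Theorems \ref{th:A} and \ref{th:B} are proved in Section \ref{sec:proof} and applied in Section \ref{sec:applications}. The examples in Section \ref{sec:counterexamples} explain the hypotheses and the choice of Definition \ref{def:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notational conventions}

For $x\in\R^d$, the integer part $\lfloor x\rfloor$ and the fractional part $\{x\}$ are taken coordinatewise. We put $e(s)=e^{2\pi is}$ and abbreviate $\R[x_1,\dots,x_d]$ to $\R[x]$.

To avoid repeated extraction of subsequences, we fix a non-principal ultrafilter $\cU$ on $\N$. A statement holds for \emph{most} $i$ if it holds on a set in $\cU$, and $\lim_\cU$ denotes the limit along $\cU$. A sequence of maps is \emph{bounded} if a single constant bounds its members for most $i$.

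\subsection{O-minimality}

Definability always allows parameters. A sequence of sets or maps is \emph{uniformly definable} if its members belong to one definable family. We use the following facts from \cite{vdD98}.

A definable function is $C^k$ outside a closed definable null set, for any given $k$, and the boundary of a definable set is null. In a definable family of subsets of $\R$, the number of connected components is bounded. In a definable family of functions of one variable, each domain splits into a bounded number of points and intervals, such that the function is $C^1$ and monotone on each interval.

The structure is \emph{polynomially bounded} if every definable function of one variable is $O(N^C)$ at infinity for some $C$. Applying this to inverse functions shows that a definable function which is $O(\log N)$ is then bounded at infinity. The exponent can be chosen uniformly.

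\begin{theorem}[Miller, \cite{M94}]\label{th:miller}
Let $f\colon A\times\R\to\R$ be definable in a polynomially bounded o-minimal structure. There is $C\in\N$ such that, for every $a\in A$, we have $|f(a,N)|\le N^C$ for all large $N$.
\end{theorem}

Hence in such a structure every definable map has polynomial growth.

\subsection{Nilmanifolds}\label{sec:nil}

We recall some of Mal'cev's theory; see \cite[Ch.\,5]{CG90} and \cite[Ch.\,II]{Ra72}. The space $X$ is compact, and the $\Q$-span $\fg_\Q$ of $\log\Gamma$ is a rational form of the Lie algebra $\fg$. There are additive lattices $L_1,L_2$ of $\fg$, contained in $\fg_\Q$, with
\begin{equation}\label{eq:sandwich}
\exp L_1\subset\Gamma\subset\exp L_2 .
\end{equation}
Conversely, given a rational form of $\fg$, any subgroup satisfying \eqref{eq:sandwich} is a lattice with that rational form.

A closed connected subgroup $H$ is \emph{rational} if its Lie algebra is spanned by elements of $\fg_\Q$. Then $H\cap\Gamma$ is a lattice in $H$, and we denote by $m_H$ the $H$-invariant probability measure on $H\Gamma/\Gamma\subset X$. If $H$ is also normal, the image of $\Gamma$ in $G/H$ is a lattice. The centre and the terms of the lower central series are rational.

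A \emph{rational character} is a non-zero continuous homomorphism $\eta\colon G\to\R$ with $\eta(\Gamma)\subset\Q$. Its kernel is rational, and some positive integer multiple of $\eta$ maps $\Gamma$ into $\Z$. Every proper rational subgroup lies in the kernel of a rational character, because a proper subalgebra of $\fg$ does not surject onto $\fg/[\fg,\fg]$. These notions depend on $\Gamma$ only through $\fg_\Q$.

A map $\gamma\colon\R^d\to G$ is a \emph{rational polynomial map} if $\log\gamma$ is a polynomial with coefficients in $\fg_\Q$. By the Baker--Campbell--Hausdorff formula, such maps form a group. The polynomial $\log(\gamma(n)^{-1}\gamma(n+y))$ has rational coefficients and vanishes for $y=0$. So for a suitable $q\ge1$ it takes values in $L_1$ on $\Z^d\times q\Z^d$, and $\gamma(n)\Gamma$ depends only on $n$ modulo $q$.

\subsection{Young measures}

Let $Q$ be a box, $Y$ a compact metric space and $y_i\colon Q\to Y$ measurable. The images of Lebesgue measure under $t\mapsto(t,y_i(t))$ converge weakly along $\cU$ on $\overline Q\times Y$. Disintegrating the limit gives probability measures $\nu_t$ on $Y$, unique for almost every $t$, such that
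\begin{equation}\label{eq:young}
\lim_\cU\int_Q\psi(t)F(y_i(t))\,dt=\int_Q\psi(t)\int_YF\,d\nu_t\,dt
\end{equation}
for all $\psi\in L^1(Q)$ and $F\in C(Y)$. We call $(\nu_t)$ the \emph{Young measure} of $(y_i)$. The following hold on any measurable subset of $Q$, with convergence taken along $\cU$.
\begin{itemize}
\item[(Y1)] If the distance from $y_i$ to $y_i'$ tends to zero in measure, then the two sequences have the same Young measure.
\item[(Y2)] If $Y=X$ and $\sigma_i\colon Q\to G$ converges in measure to $\sigma$, then the Young measure of $(\sigma_iy_i)$ is $\sigma(t)_*\nu_t$.
\item[(Y3)] If a Borel map $\rho$ from $Y$ to a compact metric space is continuous $\nu_t$-almost everywhere for almost every $t$, then the Young measure of $(\rho\circ y_i)$ is $\rho_*\nu_t$.
\end{itemize}
Here (Y1) follows from uniform continuity of $F$, (Y2) from approximating $\sigma$ by simple functions, and (Y3) from the portmanteau theorem.

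\section{Regularity results}\label{sec:regularity}

Throughout this section $Q\subset\R^d$ is a box. The first lemma turns information on sets of positive measure into information on boxes. For $E\subset Q$ we put $E^\delta=\{t\mid t+[-\delta,\delta]^d\subset E\}$.

\begin{lemma}\label{le:boxes}
Fix a definable family of subsets of $Q$.
\begin{enumerate}
\item There is $K$ such that $\vol(E\setminus E^\delta)\le K\delta$ for every member $E$ and all $\delta>0$.
\item We have $\#(NE\cap\Z^d)\le N^d\vol E+O(N^{d-1})$, uniformly in $E$ and $N\ge1$.
\item Let $E_i$ be members and let $T\subset Q$ be measurable, with $\lim_\cU\vol(E_i\cap T)>0$. Then there is a box $Q'\subset Q$ such that $\vol(Q'\cap T)>0$ and $Q'\subset E_i$ for most $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We pass from $E$ to $E^\delta$ by shrinking in one coordinate direction at a time. The intermediate sets form a definable family, with $\delta$ as an extra parameter. They therefore meet each line parallel to an axis in a bounded number of components, and each component loses length at most $2\delta$. Now apply Fubini's theorem.

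(2) The cubes $N^{-1}(n+[0,1)^d)$ with $n\in NE\cap\Z^d$ are disjoint, lie within distance $O(1/N)$ of $Q$, and do not meet $(Q\setminus E)^{1/N}$. So the claim follows from (1) for the complements.

(3) By (1), we can fix $\delta$ with $\lim_\cU\vol(E_i^\delta\cap T)>0$. Divide $Q$, up to a null set, into finitely many boxes with sides at most $\delta$. One of them meets $E_i^\delta\cap T$ in positive measure for most $i$, and for these $i$ it is contained in $E_i$.
\end{proof}

\begin{lemma}\label{le:compact}
Let $f_i\colon Q\to[-1,1]$ be uniformly definable.
\begin{enumerate}
\item The sequence $f_i$ converges along $\cU$ in $L^1(Q)$.
\item For all $k\in\N$ and $\varepsilon>0$ there is $M$ such that, for each $i$, the derivatives of $f_i$ of order at most $k$ are bounded by $M$ outside a set of measure at most $\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $f_i$ by zero. On each line parallel to an axis it has a bounded number of monotone pieces, and hence uniformly bounded variation. Thus $\|f_i(\cdot+h)-f_i\|_1=O(|h|)$, and (1) follows from the Kolmogorov--Riesz compactness theorem.

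The same observation gives $\int|\partial_jf_i|=O(1)$, so $|\partial_jf_i|\le M_1$ outside a set of measure $O(1/M_1)$. Replace $\partial_jf_i$ by zero on that set and wherever it is undefined. The resulting functions are bounded and uniformly definable. They agree with $\partial_jf_i$ near almost every point of the complement, since definable sets have null boundary. Repeating the argument $k$ times proves (2).
\end{proof}

The last lemma shows that polynomial approximations on a sequence of dilates come from a single polynomial.

\begin{lemma}\label{le:single}
Let $f$ be a definable function on a cone containing $Q$. Suppose that there are $N_i\to\infty$, polynomials $p_i\in\Z[x]$ of degree at most $D$, and $M>0$, such that $|f-p_i|\le M$ on $N_iQ$. Then there is $p\in\Z[x]$ with $\osc_{NQ}(f-p)=O(1)$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Consider the set of $N$ for which some real polynomial $P_N$ of degree at most $D$ satisfies $|f-P_N|\le M$ on $NQ$. It is definable and unbounded, so it contains all large $N$. We may assume that the $N_i$ are distinct and that $P_{N_i}=p_i$. Write $P_N=\sum_\alpha a_\alpha(N)x^\alpha$.

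Choose $\rho>1$ and a box $Q_0$ contained in $rQ$ for all $r\in[1,\rho]$. For $N\le N'\le\rho N$ we have $|P_N-P_{N'}|\le2M$ on $NQ_0$. On polynomials of degree at most $D$, the supremum over $Q_0$ and the largest absolute value of a coefficient are equivalent norms. Therefore
\[ a_\alpha(N)-a_\alpha(N')=O(N^{-|\alpha|}). \]
For $\alpha\ne0$, summing a geometric series shows that $a_\alpha(N)=a_\alpha+O(N^{-|\alpha|})$ for some real $a_\alpha$. Since $a_\alpha(N_i)\in\Z$, also $a_\alpha\in\Z$. Put $p=\sum_{\alpha\ne0}a_\alpha x^\alpha$. Then $f-p-a_0(N)=O(1)$ on $NQ$.
\end{proof}

\section{Continuous averages}\label{sec:continuous}

In this section we describe the Young measure of a uniformly definable sequence of maps into a nilmanifold. No growth condition is needed.

\begin{theorem}\label{th:continuous}
Let $\varphi_i\colon Q\to G$ be uniformly definable, let $(\nu_t)$ be the Young measure of $(\varphi_i\Gamma)$, and let $T\subset Q$ have positive measure. There are a box $Q'\subset Q$ with $\vol(Q'\cap T)>0$, a rational subgroup $H$, elements $\gamma_i\in\Gamma$ and a bounded, uniformly definable sequence $\sigma_i\colon Q'\to G$, such that for most $i$
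\begin{equation}\label{eq:factor}
\varphi_i(t)\in\sigma_i(t)H\gamma_i\qquad\text{for all }t\in Q',
\end{equation}
and such that $\nu_t=\sigma(t)_*m_H$ for almost every $t\in Q'\cap T$. Here $\sigma$ is the limit of the $\sigma_i$ given by Lemma \ref{le:compact}.
\end{theorem}

We begin with the case of the Mautner phenomenon that we need.

\begin{lemma}\label{le:mautner}
In a continuous unitary representation of $G$, a vector that is fixed by a non-trivial one-parameter subgroup is fixed by a non-trivial central one.
\end{lemma}

\begin{proof}
Let $v$ be the vector. Among the $A\in\fg\setminus\{0\}$ for which $\exp(\R A)$ fixes $v$, choose one that lies as deep as possible in the lower central series. Suppose that $[A,B]\ne0$ for some $B$. Let $k\ge1$ be maximal with $A'=(\ad A)^kB\ne0$. For $c\in\R$ put $b_s=\exp(c\,k!\,s^{-k}B)$. As $s\to\infty$, we have $b_s\to1$ and $\exp(sA)b_s\exp(-sA)\to\exp(cA')$, while
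\[ \|\exp(sA)b_s\exp(-sA)v-v\|=\|b_sv-v\|\to0 . \]
So $\exp(\R A')$ fixes $v$, although $A'$ lies deeper than $A$. Hence $A$ is central.
\end{proof}

\begin{lemma}\label{le:rigid}
Let $\nu$ be a probability measure on $X$ that is invariant under a non-trivial one-parameter subgroup of $G$. Suppose that for every one-dimensional rational central subgroup $L$, the image of $\nu$ in $G/L\Gamma$ is the invariant measure. Then $\nu=m_X$.
\end{lemma}

\begin{proof}
Let $Z$ be the centre. For a character $\chi$ of the torus $Z/(Z\cap\Gamma)$, let $C_\chi$ be the space of $F\in C(X)$ with $F(zy)=\chi(z)F(y)$ for all $z\in Z$. These spaces span a dense subspace of $C(X)$, so it suffices to show that $\nu$ and $m_X$ agree on each of them. If $\chi$ is trivial on some $L$ as in the statement, this is the hypothesis. The only remaining case is that $\dim Z=1$ and $\chi\ne1$. Then $m_X$ vanishes on $C_\chi$.

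For $F\in C_\chi$ the function $|F|$ is $Z$-invariant, so the hypothesis gives
\[ \Bigl|\int F\,d\nu\Bigr|\le\int|F|\,dm_X\le\|F\|_{L^2(m_X)} . \]
Hence $\int F\,d\nu=\langle F,v\rangle$ for a unique $v$ in the closure of $C_\chi$ in $L^2(m_X)$. The group $G$ acts unitarily on this closure, and $v$ is fixed by the one-parameter subgroup that preserves $\nu$. By Lemma \ref{le:mautner}, $v$ is fixed by $Z$. Since $Z$ acts by a non-trivial character, $v=0$.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $\varphi_i$, $(\nu_t)$ and $T$ be as in Theorem \ref{th:continuous}. Suppose that there are no rational character $\eta$ and box $Q'\subset Q$ with $\vol(Q'\cap T)>0$ for which the sequence $\osc_{Q'}(\eta\circ\varphi_i)$ is bounded. Then $\nu_t=m_X$ for almost every $t\in T$.
\end{proposition}

\begin{proof}
We use induction on $\dim G$, the trivial group being the base case. There are countably many one-dimensional rational central subgroups $L$, and the hypothesis passes to each $G/L$. By Lemma \ref{le:rigid}, it remains to show that $\nu_t$ is invariant under a non-trivial one-parameter subgroup for almost every $t\in T$.

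For $1\le j\le d$ put
\[ V_{ij}(t)=\frac{d}{ds}\Big|_{s=0}\log\bigl(\varphi_i(t+se_j)\varphi_i(t)^{-1}\bigr)\in\fg, \]
with $V_{ij}(t)=0$ where the derivative does not exist. Let
\[ r_{ij}=\frac1{1+|V_{ij}|},\qquad A_{ij}=r_{ij}V_{ij}. \]
By Lemma \ref{le:compact}, these converge along $\cU$ in $L^1$ to functions $r_j$ and $A_j$, and $|A_j|=1-r_j$.

We claim that for almost every $t\in T$ there is $j$ with $r_j(t)=0$. If not, there is $c>0$ such that the sets
\[ E_i=\{t\in Q\mid\varphi_i\text{ is }C^1\text{ near }t\text{ and }r_{ij}(t)>c\text{ for all }j\} \]
satisfy $\lim_\cU\vol(E_i\cap T)>0$. Take $Q'$ as in Lemma \ref{le:boxes}(3), and any rational character $\eta$. The derivatives $\partial_j(\eta\circ\varphi_i)=d\eta(V_{ij})$ are bounded on $Q'$, which contradicts the hypothesis.

Now fix $j$, a function $F\in C^\infty(X)$ and $\psi\in C_c^\infty(Q)$. For $A\in\fg$ write $(AF)(y)=\frac d{ds}|_{s=0}F(\exp(sA)y)$. For $0<\varepsilon<1$, the chain rule gives
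\begin{equation}\label{eq:parts}
\int_{\{r_{ij}\le\varepsilon\}}\psi(t)\,(A_{ij}(t)F)(\varphi_i(t)\Gamma)\,dt=\int_{\{r_{ij}\le\varepsilon\}}\psi\,r_{ij}\,\partial_j\bigl(F(\varphi_i\Gamma)\bigr)\,dt .
\end{equation}
On each line in the direction $e_j$, the domain of integration consists of a bounded number of points and intervals on which $\varphi_i$ and $r_{ij}$ are $C^1$ and $r_{ij}$ is monotone. On each such interval, both the supremum and the variation of $\psi r_{ij}$ are $O(\varepsilon)$. Integration by parts shows that \eqref{eq:parts} is $O(\varepsilon)$, uniformly in $i$.

Take $\varepsilon$ such that $\{r_j=\varepsilon\}$ is null. Then $1_{\{r_{ij}\le\varepsilon\}}A_{ij}$ converges in $L^1$ to $1_{\{r_j\le\varepsilon\}}A_j$. Expanding in a basis of $\fg$, we can pass to the limit in \eqref{eq:parts} by means of \eqref{eq:young}. Letting $\varepsilon\to0$ afterwards gives
\[ \int_{\{r_j=0\}}\psi(t)\int_XA_j(t)F\,d\nu_t\,dt=0 . \]
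Let $\psi$ vary, and let $F$ run through a countable set that is dense in the $C^1$ norm. We find that for almost every $t$ with $r_j(t)=0$, we have $\int A_j(t)F\,d\nu_t=0$ for all smooth $F$. So $\nu_t$ is invariant under $\exp(\R A_j(t))$, and $|A_j(t)|=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:continuous}]
Consider all choices of $Q'$, $H$, $\gamma_i$ and $\sigma_i$ as in the statement that satisfy \eqref{eq:factor}. One exists, with $H=G$. Take one for which $\dim H$ is minimal. The maps $h_i=\sigma_i^{-1}\varphi_i\gamma_i^{-1}\colon Q'\to H$ are uniformly definable.

Suppose that $\osc_{Q''}(\eta\circ h_i)$ is bounded, for a rational character $\eta$ of $H$ and a box $Q''\subset Q'$ with $\vol(Q''\cap T)>0$. After rescaling $\eta$, there is an element $\exp Y\in H\cap\Gamma$ with $\eta(\exp Y)=1$. Choose integers $k_i$ such that $b_i=\eta\circ h_i-k_i$ is bounded on $Q''$. Then on $Q''$
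\[ \varphi_i\in\sigma_i\exp(b_iY)\cdot\ker\eta\cdot\exp(k_iY)\gamma_i, \]
which contradicts minimality. So Proposition \ref{prop:criterion} applies to $(h_i)$ in $H$, and the Young measure of $(h_i\Gamma)$ is $m_H$ almost everywhere on $Q'\cap T$. Since $\varphi_i\Gamma=\sigma_ih_i\Gamma$, the theorem follows from (Y2).
\end{proof}

\section{Discrete averages}\label{sec:discrete}

We now pass from integrals to sums. The result of this section is the following.

\begin{theorem}\label{th:discrete}
Let $Q$ be a box, let $N_i\to\infty$, and let $g_i\colon\R^d\to G$ be uniformly definable. Suppose that for some integer $C\ge1$
\begin{equation}\label{eq:growth}
\vol\{t\in Q\mid|g_i(N_it)|>N_i^C\}\to0 .
\end{equation}
Then at least one of the following holds.
\begin{enumerate}
\item For every $F\in C(X)$, we have $\E_{n\in N_iQ}F(g_i(n)\Gamma)\to\int F\,dm_X$.
\item There are a box $Q'\subset Q$, a rational character $\eta$, constants $D$ and $M$, and, for infinitely many $i$, polynomials $p_i\in\Z[x]$ of degree at most $D$, such that $|\eta\circ g_i-p_i|\le M$ on $N_iQ'$.
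\end{enumerate}
\end{theorem}

We first construct the larger nilmanifold. Let $\fg=\fg_1\supset\dots\supset\fg_{s+1}=0$ be the lower central series, put $k=Cs$, and let
\[ \fp=\sum_{j=1}^s\R[x]_{\le jk}\otimes\fg_j , \]
viewed as a space of polynomial maps $\R^d\to\fg$. It is a nilpotent Lie algebra under the pointwise bracket, and it is invariant under translations. Hence $\cP=\{\exp\circ u\mid u\in\fp\}$ is a group under pointwise multiplication. We form the semidirect product
\[ \wt G=\cP\rtimes\R^d=\{P\tau_x\mid P\in\cP,\ x\in\R^d\},\qquad\tau_xP\tau_x^{-1}=P(\cdot+x), \]
and let $\pi\colon\wt G\to\R^d$ be the projection. The group $\wt G$ is connected and simply connected. To see that it is nilpotent, give $x^\alpha\otimes\fg_j$ the weight $j(k+1)-|\alpha|$ and give the generators of translations the weight $1$. These weights are positive and bounded, and they add under brackets.

The polynomials with coefficients in $\fg_\Q$ give a rational form of $\fp$. Let
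\[ \Lambda=\{P\in\cP\mid P(\Z^d)\subset\Gamma\}. \]
This subgroup contains $\exp\circ u$ whenever $u\in\fp$ has coefficients in $L_1$. In the other direction, interpolation gives an integer $q\ge1$ such that $\log P$ has coefficients in $q^{-1}L_2$ for all $P\in\Lambda$. So $\Lambda$ is a lattice in $\cP$ with the rational form above. It is invariant under integer translations, so that $\wt\Gamma=\Lambda\rtimes\Z^d$ is a lattice in $\wt G$. Put $\wt X=\wt G/\wt\Gamma$ and define
\[ \mathrm{ev}\colon\wt X\to X\colon P\tau_x\wt\Gamma\mapsto P(-\{x\})\Gamma . \]
This is well defined. Indeed, for $\lambda\in\Lambda$ and $m\in\Z^d$ we have $P\tau_x\lambda\tau_m=P\lambda(\cdot+x)\tau_{x+m}$, and $\lambda(x-\{x\})\in\Gamma$. The map $\mathrm{ev}$ is continuous wherever no coordinate of $x$ is an integer.

For a subgroup $\cK\subset\cP$ and $y\in\R^d$, we write $\cK(y)=\{K(y)\mid K\in\cK\}\subset G$.

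\begin{lemma}\label{le:ev}
Let $\wt H\subset\wt G$ be a rational subgroup with $\pi(\wt H)=\R^d$, and put $\cK=\wt H\cap\cP$. Suppose that $\cK(0)=G$. Then for every $\sigma\in\wt G$, the map $\mathrm{ev}$ is continuous almost everywhere for $\mu=\sigma_*m_{\wt H}$, and $\mathrm{ev}_*\mu=m_X$.
\end{lemma}

\begin{proof}
The measure $\mu$ is invariant under $\sigma\wt H\sigma^{-1}$, so its image in $\R^d/\Z^d$ is Lebesgue measure. This proves the first assertion.

Evaluation at $y$ is a linear map from the Lie algebra of $\cK$ to $\fg$, which depends polynomially on $y$. It is surjective for $y=0$, and hence for almost every $y$. Write $\sigma=S\tau_c$ and $\cK'=\sigma\cK\sigma^{-1}$. Then
\[ \cK'(y)=S(y)\,\cK(y+c)\,S(y)^{-1}=G\qquad\text{for almost every }y. \]
Disintegrate $\mu$ over $\R^d/\Z^d$ into measures $\mu_x$. The group $\cK'$ preserves $\mu$ and each fibre, so it preserves almost every $\mu_x$. On the fibre over $x$ we have $\mathrm{ev}(Kz)=K(-\{x\})\,\mathrm{ev}(z)$ for all $K\in\cP$. Thus $\mathrm{ev}_*\mu_x$ is $G$-invariant for almost every $x$, and so equals $m_X$.
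\end{proof}

\begin{proof}[Proof of Theorem \ref{th:discrete}]
Assume that (2) fails, and let $(\nu_t)$ be the Young measure of the maps $t\mapsto g_i(\lfloor N_it\rfloor)\Gamma$ on $Q$. We show that every set $T\subset Q$ of positive measure has a subset of positive measure on which $\nu_t=m_X$. Then $\nu_t=m_X$ almost everywhere. Since
\[ \E_{n\in N_iQ}F(g_i(n)\Gamma)=\frac1{\vol Q}\int_QF(g_i(\lfloor N_it\rfloor)\Gamma)\,dt+o(1), \]
this gives (1) along $\cU$. As $\cU$ is arbitrary, (1) follows.

Apply Lemma \ref{le:compact}(2) to the coordinates of $N_i^{-C}\log g_i(N_it)$, replaced by zero on the set in \eqref{eq:growth}. Together with Lemma \ref{le:boxes}(3), this gives a box $Q_1\subset Q$ with $\vol(Q_1\cap T)>0$ such that, for most $i$, the map $\log g_i$ is $C^{k+1}$ on $N_iQ_1$ and satisfies there
\[ |\partial^\alpha\log g_i|=O(N_i^{C-|\alpha|})\qquad(|\alpha|\le k+1). \]
For $x\in N_iQ_1$ define $J_{i,x}\in\cP$ by
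\[ \log J_{i,x}(y)=\sum_{|\alpha|\le k}\partial^\alpha(\log g_i)(x)\frac{y^\alpha}{\alpha!}, \]
and for $t\in Q_1$ put $\varphi_i(t)=J_{i,x}\tau_x$, where $x=N_it$. The maps $\varphi_i\colon Q_1\to\wt G$ are uniformly definable.

Let $y\in[-1,1]^d$ with $x+y\in N_iQ_1$. The logarithms of $J_{i,x}(y)$ and $g_i(x+y)$ are $O(N_i^C)$, and they differ by $O(N_i^{C-k-1})$. The polynomial $(u,v)\mapsto\log(\exp u\exp(-v))$ has degree at most $s$ and vanishes for $u=v$. Hence
\[ |J_{i,x}(y)\,g_i(x+y)^{-1}|=O(N_i^{Cs-k-1})=O(N_i^{-1}). \]
Taking $y=-\{x\}$ and using (Y1), we see that on $Q_1$ the Young measure of $\mathrm{ev}(\varphi_i\wt\Gamma)$ is $(\nu_t)$.

Now apply Theorem \ref{th:continuous} in $\wt G$ to $(\varphi_i)$ and $Q_1\cap T$. We obtain a box $Q_2\subset Q_1$ with $\vol(Q_2\cap T)>0$, a rational subgroup $\wt H$, elements $\gamma_i\in\wt\Gamma$ and bounded maps $\sigma_i$, with
\begin{equation}\label{eq:lifted}
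\varphi_i(t)\in\sigma_i(t)\wt H\gamma_i\qquad(t\in Q_2).
\end{equation}
The Young measure of $(\varphi_i\wt\Gamma)$ is $\sigma(t)_*m_{\wt H}$ almost everywhere on $Q_2\cap T$. Applying $\pi$ to \eqref{eq:lifted} shows that $N_iQ_2$ lies within bounded distance of a translate of $\pi(\wt H)$. Hence $\pi(\wt H)=\R^d$. Put $\cK=\wt H\cap\cP$. If $\cK(0)=G$, then Lemma \ref{le:ev} and (Y3) give $\nu_t=m_X$ for almost every $t\in Q_2\cap T$, as required.

It remains to exclude the case $\cK(0)\ne G$. The group $\cK$ is rational and evaluation at $0$ is defined over $\Q$, so $\cK(0)$ is a rational subgroup of $G$. If it is proper, it lies in the kernel of a rational character $\eta$. Choose a linear map $\ell$ from $\R^d$ to the Lie algebra of $\wt H$, defined over $\Q$, with $d\pi\circ\ell=\mathrm{id}$. Write $\exp\ell(y)=R_y\tau_y$ with $R_y\in\cP$. Then $y\mapsto R_y(0)$ is a rational polynomial map, and every element of $\wt H$ has the form $KR_y\tau_y$ with $K\in\cK$.

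In \eqref{eq:lifted} we may replace $\sigma_i(t)$ by $S_{i,t}=\sigma_i(t)\exp(-\ell(\pi\sigma_i(t)))$, which is bounded and lies in $\cP$. Write $\gamma_i=\tau_{m_i}\lambda_i$ with $m_i\in\Z^d$ and $\lambda_i\in\Lambda$. For $t\in Q_2$ and $x=N_it$, relation \eqref{eq:lifted} becomes
\[ J_{i,x}\tau_x=S_{i,t}\,K\,R_{x-m_i}\,\tau_x\,\lambda_i=S_{i,t}\,K\,R_{x-m_i}\,\lambda_i(\cdot+x)\,\tau_x \]
for some $K\in\cK$. We cancel $\tau_x$, evaluate at $0$ and apply $\eta$. Since $J_{i,x}(0)=g_i(x)$, this yields
\[ \eta(g_i(x))=\eta(R_{x-m_i}(0))+\eta(\lambda_i(x))+O(1)\qquad(x\in N_iQ_2). \]
The first term on the right is an integer translate of a fixed rational polynomial. The second is a polynomial of degree at most $sk$ with coefficients in $d\eta(q^{-1}L_2)$. After multiplying $\eta$ by a positive integer independent of $i$, both have integer coefficients. This is (2), a contradiction.
\end{proof}

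\section{Proof of the main theorems}\label{sec:proof}

Theorem \ref{th:A} follows by combining Theorem \ref{th:discrete} with Lemma \ref{le:single}.

\begin{proof}[Proof of Theorem \ref{th:A}]
Clearly (1) implies (2). Suppose that (3) fails, so that $f=\eta\circ g-p$ has bounded oscillation on $N_iQ$ for some $N_i\to\infty$. After multiplying by an integer, we may assume that $\eta(\Gamma)\subset\Z$ and $p\in\Z[x]$. There are intervals $I_i$ of length $1/4$ such that the sets $\{t\in Q\mid f(N_it)\in I_i\}$ have measure bounded away from zero. By Lemma \ref{le:boxes}(3), most of them contain a common box $Q'$. For these $i$, once $N_i$ is large,
\[ \bigl|\E_{n\in N_iQ'}\,e(\eta(g(n)))\bigr|=\bigl|\E_{n\in N_iQ'}\,e(f(n))\bigr|\ge\tfrac12 . \]
As $e\circ\eta$ is a non-trivial character of $G/[G,G]\Gamma$, condition (2) fails.

Now assume (3). We prove equidistribution along $a+q\Z^d$, which includes (1). Extend $g$ by the identity outside $W$. Let $Q\subset W$ be a box, let $N_i\to\infty$, and apply Theorem \ref{th:discrete} to $g_i(x)=g(a+qx)$. The measure of $\{t\in Q\mid|g(Nt)|>N^C\}$ tends to zero by dominated convergence, so \eqref{eq:growth} holds after increasing $C$.

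Suppose that the second alternative holds, and let $Q''$ be a box with closure in $Q'$. For infinitely many $i$, the functions
\[ q^D\eta(g(x))-q^Dp_i\bigl((x-a)/q\bigr) \]
are bounded by $q^DM$ on $qN_iQ''$. The polynomials subtracted here have integer coefficients, so Lemma \ref{le:single} contradicts (3). Hence the first alternative holds for every sequence $N_i\to\infty$. The sets $a+q(N_iQ\cap\Z^d)$ and $qN_iQ\cap(a+q\Z^d)$ differ in $O(N_i^{d-1})$ points, so we are done.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}]
We prove the factorization for a definable map $g$ on any open definable cone $W$, by induction on $\dim G$. It is trivial if $G$ is trivial.

Let $C$ be the exponent that Theorem \ref{th:miller} gives for $(t,N)\mapsto|g(Nt)|$. Consider the finite-dimensional space of pairs $(\eta,p)$, where $\eta\colon G\to\R$ is a continuous homomorphism and $p\in\R[x]_{\le C}$. For $t\in W$, let $V(t)$ be the subspace of pairs for which $\eta\circ g-p$ is bounded on $\bigcup_{N\ge N_0}NQ$, for some $N_0>0$ and some box $Q$ with $t\in Q\subset W$. The family $V(t)$ is definable and invariant under dilations. Applying the definition to a basis shows that $V(t)\subset V(t')$ for $t'$ near $t$. So $V$ is locally constant on the interior of each level set of $\dim V$. These interiors cover $W$ up to a null set and have finitely many connected components, each of which is an open definable cone. We may therefore assume that $V(t)=V$ is constant on $W$.

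Suppose first that $V$ contains a pair $(\eta,p)$ with $\eta$ a rational character and $p\in\Q[x]$. Choose $Y\in\fg_\Q$ with $\eta(\exp Y)=1$, and define $g'$ by
\[ g=\exp\bigl((\eta\circ g-p)Y\bigr)\cdot g'\cdot\exp(pY). \]
Then $g'$ is a definable map to $\ker\eta$. The first factor is definable and eventually bounded along each ray of $W$, so it converges along each ray. The last factor is a rational polynomial map. The induction hypothesis for $g'$ finishes this case.

Suppose next that $V$ contains no such pair. We claim that $g$ satisfies condition (3) of Theorem \ref{th:A}, so that we can take $H=G$ and $h=g$. If not, then by o-minimality some $f=\eta\circ g-p$ as in that condition has $\osc_{NQ}f=O(1)$ for all large $N$. Fix $t\in Q$ and $\rho>1$ with $\rho t\in Q$. We have $f(Nt)-f(N't)=O(1)$ for $N\le N'\le\rho N$, so $f(Nt)=O(\log N)$. Since the structure is polynomially bounded, $f(Nt)=O(1)$. Hence $f$ is bounded on $\bigcup_{N\ge N_0}NQ$. It follows that $p(Nt')=O(N^C)$ for every $t'\in Q$, so $\deg p\le C$. Thus $(\eta,p)\in V$, a contradiction.

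We turn to \eqref{eq:limit}. By approximation, we may assume that $\Omega$ is a box in one of the cones, and we drop the index $j$. Let $q$ be a period of $\gamma(n)\Gamma$, and fix $a\in\Z^d$. For $n\equiv a$ modulo $q$ we have
\[ g(n)\Gamma=\sigma(n)h(n)\gamma(a)\Gamma . \]
The lattice $\Gamma_a=\gamma(a)\Gamma\gamma(a)^{-1}$ has the same rational form as $\Gamma$. So the orbit $H\gamma(a)\Gamma/\Gamma$ is the nilmanifold $H/(H\cap\Gamma_a)$, and condition (3) for $h$ is unaffected by the change of lattice. By Theorem \ref{th:A}, the points $h(n)\gamma(a)\Gamma$ with $n\equiv a$ modulo $q$ are equidistributed in this orbit, on the dilates of every box in $\Omega$.

The map $\sigma_\infty$ is definable, and hence continuous on an open set of full measure. Given $\varepsilon>0$, we can therefore fill $\Omega$, up to measure $\varepsilon$, with finitely many disjoint boxes $Q'$, on each of which $|\sigma_\infty(t)b^{-1}|<\varepsilon$ for some constant $b\in G$. The measure of $\{t\in Q'\mid|\sigma(Nt)b^{-1}|\ge\varepsilon\}$ tends to zero. By Lemma \ref{le:boxes}(2), we have $|\sigma(n)b^{-1}|<\varepsilon$ for all but $o(N^d)$ integer points of $NQ'$. Sum over the boxes and the residue classes, and let $\varepsilon\to0$. Uniform continuity of $F$ gives \eqref{eq:limit}.
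\end{proof}

Since Theorem \ref{th:discrete} allows $g_i$ to vary, it also gives a uniform statement, in the style of the inverse theorem of Green and Tao \cite{GT12} but without explicit bounds.

\begin{corollary}\label{cor:uniform}
Fix a definable family of maps $\R^d\to G$, a function $F\in C(X)$ and $C,\delta>0$. There is $M$ with the following property. Let $N\ge M$ and let $g$ be a member of the family, with $|g|\le N^C$ on $(0,N)^d$ and
\[ \Bigl|\E_{n\in(0,N)^d}F(g(n)\Gamma)-\int F\,dm_X\Bigr|\ge\delta . \]
Then there are a rational character $\eta$ with $\eta(\Gamma)\subset\Z$ and $\|d\eta\|\le M$, a polynomial $p\in\Z[x]$ of degree at most $M$, and a cube of side $N/M$ in $(0,N)^d$, on which $|\eta\circ g-p|\le M$.
\end{corollary}

\begin{proof}
Otherwise take a counterexample $(g_i,N_i)$ for each $M=i$. The first alternative of Theorem \ref{th:discrete} fails, so the second holds. After multiplying $\eta$ by an integer, it gives the conclusion for some large $i$, a contradiction.
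\end{proof}

\section{Applications of the main theorems}\label{sec:applications}

In this section, equidistribution is understood on the cone $\R^d\setminus\{0\}$.

\subsection{Rational functions}

The degree of a rational function is the degree of its numerator minus that of its denominator. We give it the value zero where the denominator vanishes.

\begin{corollary}\label{cor:rational}
A rational function $f\in\R(x_1,\dots,x_d)$ is equidistributed modulo one if and only if $\deg(f-p)\ge1$ for every $p\in\Q[x]$.
\end{corollary}

\begin{proof}
Suppose that $\deg(f-p)\le0$, and let $Q$ be a box on whose closure the leading form of the denominator does not vanish. Then $f-p=O(1)$ on $NQ$ for large $N$. If instead $\deg(f-p)=r\ge1$, then $N^{-r}(f-p)(Nt)$ converges, outside a hypersurface, to a non-zero homogeneous rational function of degree $r$. This limit is not constant on any box, so $\osc_{NQ}(f-p)\to\infty$ for all $Q$. Now apply Theorem \ref{th:A}.
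\end{proof}

\subsection{Eigenvalues of integer matrices}

Identify the real symmetric $r\times r$ matrices with $\R^{r(r+1)/2}$, and let $\lambda_1\le\dots\le\lambda_r$ be the eigenvalues. For an integer matrix their sum is an integer. This is the only constraint on their limiting distribution modulo one.

\begin{corollary}
For $r\ge2$, the map $(\lambda_1,\dots,\lambda_{r-1})$ is equidistributed in $\R^{r-1}/\Z^{r-1}$.
\end{corollary}

\begin{proof}
The $\lambda_j$ are semialgebraic and positively homogeneous of degree one. Let $f=\sum_jk_j\lambda_j$ with $k_j\in\Q$ and $k_r=0$, and suppose that $\osc_{NQ}(f-p)$ does not tend to infinity. Then $\deg p\le1$, and by homogeneity $f$ is affine on $Q$. At a matrix with simple spectrum, the gradient of $f$ for the trace form is $\sum_jk_j\Pi_j$, where the $\Pi_j$ are the spectral projections. This gradient is constant on $Q$ and equivariant under conjugation by $\mathrm{SO}(r)$. It therefore commutes with $\mathrm{SO}(r)$, and being symmetric, it is scalar. So all $k_j$ equal $k_r=0$, and Theorem \ref{th:A} applies.
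\end{proof}

\subsection{Volumes and parametric integrals}

A function is \emph{constructible} if it lies in the algebra generated by the globally subanalytic functions and the logarithms of the positive ones. Finite volumes of the members of a globally subanalytic family are examples \cite{CM11}. Constructible functions are definable in the o-minimal structure $\R_{\mathrm{an},\exp}$ \cite{DMM94}. They have polynomial growth, by Theorem \ref{th:miller} applied to the subanalytic functions involved and their reciprocals. For them, a logarithmic threshold reappears in any dimension.

\begin{corollary}
A constructible function $f\colon\R^d\to\R$ is equidistributed modulo one if and only if, for every $p\in\Q[x]$ and every box $Q$, there is $c>0$ with $\osc_{NQ}(f-p)\ge c\log N$ for all large $N$.
\end{corollary}

\begin{proof}
We use \cite[Cor.\,6.3]{BSV26}: if $u(N,y)$ is constructible and $\sup_y|u(N,y)|$ is finite and non-zero for large $N$, then this supremum is comparable to $N^r(\log N)^l$ for some $r\in\Q$ and $l\in\N$. The oscillation is such a supremum, with $u(N,t,t')=(f-p)(Nt)-(f-p)(Nt')$ and $t,t'\in Q$. By o-minimality it is either eventually finite or eventually infinite. So if it tends to infinity, it is at least $c\log N$. Theorem \ref{th:A} completes the proof.
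\end{proof}

\subsection{A mean ergodic theorem}

\begin{corollary}
Let $f\colon\R^d\to\R^k$ be definable in a polynomially bounded o-minimal structure, and let $U$ be a strongly continuous unitary representation of $\R^k$. For every vector $v$, the averages $\E_{n\in(0,N]^d}U(f(n))v$ converge in norm.
\end{corollary}

\begin{proof}
By Theorem \ref{th:B}, the averages of $e(\xi\cdot f(n))$ converge for every $\xi\in\R^k$. They are bounded by one, so they converge in $L^2$ of the spectral measure of $v$.
\end{proof}

\section{Counterexamples}\label{sec:counterexamples}

We end by showing that several natural strengthenings of our results are false.

\begin{theorem}
The following hold.
\begin{enumerate}
\item If equidistribution is only tested on the squares $[1,N]^2$, then condition (2) of Theorem \ref{th:A} implies neither (1) nor (3), even for semialgebraic maps.
\item There is a definable function on $\R^2$ that is equidistributed modulo one, but is not uniformly distributed along any arithmetic progression in $\Z^2$.
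\item Equidistribution does not imply equidistribution along all sequences of rectangles $[1,N_1]\times[1,N_2]$ with $N_1,N_2\to\infty$.
\item Theorem \ref{th:A} fails without polynomial growth. Theorem \ref{th:B} fails without polynomial boundedness, even for functions of polynomial growth.
\end{enumerate}
\end{theorem}

The first point explains why Definition \ref{def:main} involves all boxes. The second shows that Theorem \ref{th:A} cannot be read off from Theorem \ref{th:bosh} on individual lines.

\begin{proof}
(1) Let $G=\R^3$ with $(a,b,c)(a',b',c')=(a+a',b+b',c+c'+ab')$, and let $\Gamma=\Z^3$. For $m,n>0$ put $u(m,n)=\min(m,n)/\max(m,n)$ and
\[ g(m,n)=(u(m,n),0,0)\,(0,\sqrt2\,n,0). \]
The function $u$ is homogeneous of degree zero and maps Lebesgue measure on $(0,1)^2$ to Lebesgue measure on $(0,1)$. Since $\sqrt2\,n$ is equidistributed on the dilates of every box, the projection $(u,\sqrt2\,n)$ is equidistributed in $\R^2/\Z^2$ along the squares. However, $u$ is bounded, so (3) fails. Moreover, all points $g(m,n)\Gamma$ lie in the compact null set $\{(a,0,0)(0,b,0)\Gamma\mid a,b\in[0,1]\}$.

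(2) Take
\[ f(m,n)=\frac{m^2}{1+m^2+n^2}\,\log\log(3+m^2+n^2). \]
For $t\ne0$ we have $f(Nt)/\log\log N\to t_1^2/(t_1^2+t_2^2)$, and this limit is not constant on any box. Hence $\osc_{NQ}(f-p)\to\infty$ if $p$ is constant. If $p$ is not constant, the same holds because $f=O(\log\log N)$ on $NQ$. So $f$ is equidistributed by Theorem \ref{th:A}. Along a progression $a+kb$ it is $O(\log\log k)$, so it is not uniformly distributed there by Theorem \ref{th:bosh}.

(3) The function $m^3/(m^2+n^2)$ is homogeneous of degree one and is not a polynomial, so it is equidistributed by Corollary \ref{cor:rational}. On $[1,N]\times[1,N^2]$ it lies in $[0,N^{-1/2}]$ whenever $n\ge N^{7/4}$, that is, at all but a vanishing proportion of the points.

(4) The function $2^x$ satisfies condition (3) on $(0,\infty)$, but takes integer values on $\N$. For the second assertion take $f(x)=\log\|x\|$, and a box $Q$ with $0\notin\overline Q$ that is small enough for $I=\int_Qe(\log\|t\|)\,dt$ to be non-zero. Then
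\[ \E_{n\in NQ}\,e(f(n))=e(\log N)\,\frac I{\vol Q}+o(1), \]
which has no limit.
\end{proof}

\end{document}
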